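\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
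\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The exact range of the semistable Non Abelian Hodge theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the stack of semistable flat $G$-connections on a curve of genus at least two in characteristic $p$ is, degree by degree, a twisted form of the stack of semistable $G$-Higgs bundles. The theorem of Fernandez Herrero and Zhang, in which the twisting group has connected fibers, holds if and only if $p$ is good for $G$, the group $\pi_1(G)$ has no $p$-torsion, and either the center of $G$ is smooth or the curve has $p$-rank zero. At bad primes the two semistable stacks already differ locally, so that no change of the Hitchin base can repair the theorem.
\end{abstract}

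\section{Introduction}

For small primes, the Non Abelian Hodge Theorem in characteristic $p$ is much better understood for vector bundles than for principal bundles. Let $k$ be an algebraically closed field of characteristic $p$, let $C$ be a smooth connected projective curve over $k$ of genus $g\ge2$, and let $G$ be a connected reductive group. The stack $\cM_{Dol}(C')$ of $G$-Higgs bundles on the Frobenius twist and the stack $\cM_{dR}(C)$ of flat $G$-connections both map to the Hitchin base $A$. For $GL_n$ and every $p$, Groechenig \cite{Gr}, building on \cite{BMR,OV}, proved that they are \'etale locally isomorphic over $A$. De Cataldo, Groechenig and Zhang \cite{dCGZ} made this compatible with semistability.

For general $G$, Chen and Zhu \cite{CZ} assume that $p$ does not divide the order of the Weyl group. They identify $\cM_{dR}(C)$ with the twist of $\cM_{Dol}(C')$ by a torsor $\cH$ under Ng\^o's Picard stack $\cP$. Fernandez Herrero and Zhang \cite{FHZ} assume in addition that $p$ is at least the Coxeter number. They find a torsor $\cH^o\subset\cH$ under the neutral component $\cP^o$ such that
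\begin{equation}\label{eq:FHZ}
\cH^o\times^{\cP^o}\cM^{ss}_{Dol}(C',d)\xrightarrow{\ \sim\ }\cM^{ss}_{dR}(C,pd)\qquad\text{for all }d\in\pi_1(G).
\end{equation}
Later work has added poles and parabolic structures; see \cite{dCZ,Shen}.

Our first result gives the exact range of \eqref{eq:FHZ}. So that the negative assertions do not depend on a particular construction, we consider the following three statements, each required for all $d\in\pi_1(G)$.
\begin{itemize}
\item[(F)] $\cM^{ss}_{dR}(C,pd)$ and $\cM^{ss}_{Dol}(C',d)$ are isomorphic fppf locally on $A$.
\item[(N)] $\cM^{ss}_{dR}(C,pd)$ is the twist of $\cM^{ss}_{Dol}(C',d)$ by an fppf torsor under some Picard stack over $A$ with connected geometric fibers.
\item[(E)] $\cM^{ss}_{dR}(C,pd)$ and $\cM^{ss}_{Dol}(C',d)$ are isomorphic \'etale locally on $A$.
\end{itemize}

\begin{introthm}\label{thm:A}
Let $Z_G$ be the center of $G$.
\begin{enumerate}
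\item {\rm(F)} holds if and only if $p$ is good for $G$ and $\pi_1(G)$ has no $p$-torsion.
\item {\rm(N)} holds if and only if {\rm(F)} holds and either $Z_G$ is smooth or $C$ has $p$-rank zero. In that case \eqref{eq:FHZ} holds.
\item Suppose that $(p,g)\ne(2,2)$. Then {\rm(E)} holds if and only if {\rm(F)} holds and $Z_G$ is smooth.
\end{enumerate}
\end{introthm}

For instance, \eqref{eq:FHZ} holds for $E_8$ exactly when $p\ge7$, whereas \cite{FHZ} requires $p\ge31$. For $SL_n$ with $p\mid n$, the two stacks are always twisted forms of each other, but \eqref{eq:FHZ} holds exactly on the curves of $p$-rank zero. The exclusion in part 3 is necessary (Example \ref{ex:22}).

At bad primes the failure depends neither on the Hitchin morphism nor on the topology.

\begin{introthm}[= Theorem \ref{thm:bad}]\label{thm:B}
Suppose that $p$ is bad for $G$. There is a point $z\in\cM^{ss}_{Dol}(C',0)(k)$ such that no open neighborhood of $z$ is isomorphic to an open substack of $\cM_{dR}(C)$. This remains true for the fibers of arbitrary morphisms from the two stacks, or from their semistable loci, to a finite type algebraic stack with finite stabilizers.
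\end{introthm}

For the positive results we use the twisting construction of \cite{CZ} and the very good splittings of \cite{dCGZ,FHZ}. Two arguments of \cite{FHZ} have to be replaced. Instead of averaging over the Weyl group, we show that the regular centralizer is a retract, up to a power prime to $p$, of the group of units of a spectral cover. Instead of a principal $SL_2$, we use an openness argument to produce very good splittings.

The obstruction to (N) is an Artin--Schreier monodromy on the components of the Hitchin fibers. The obstruction to (E) is an extension class of the kind found by Deligne and Illusie \cite{DI}. Theorem \ref{thm:B} is the hardest part. We show that at a bad prime the local equations of either stack remember the kernel of Frobenius on the cohomology of a rank one object. This kernel jumps along Raynaud's theta divisor on the Dolbeault side, in a way that cannot be matched on the de Rham side. The root-theoretic input goes back to Springer \cite{Sp}. For a related difference between the de Rham and Hodge complexes as commutative algebras, see \cite{Pe}.

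All our statements concern stacks; we do not construct moduli spaces. We do not classify (E) when $p=g=2$.

\subsection{Notation}

We write $Fr:C\to C'$ for the relative Frobenius, and $\omega,\omega'$ for the canonical bundles. The $p$-rank of $C$ is $\dim_{\mathbb F_p}\Jac(C)[p](k)$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with lattices $X^*,X_*$, roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. Then $\pi_1(G)=X_*/\bZ\Phi^\vee$, and $Z_G$ is smooth if and only if $X^*/\bZ\Phi$ has no $p$-torsion.

The prime $2$ is \emph{bad} if $\Phi$ has a component not of type $A$, the prime $3$ is bad if $\Phi$ has an exceptional component, and $5$ is bad if $\Phi$ has a component $E_8$. All other primes are \emph{good}. If $p$ is good, then $\bZ\Phi/\bZ\Phi_1$ has no $p$-torsion for any $\Phi_1\subset\Phi$ \cite[I.4]{SS}. A good prime is \emph{pretty good} if $Z_G$ is smooth and $\pi_1(G)$ has no $p$-torsion.

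Let $\chi:\fg\to\fc=\Spec k[\fg]^G$ be the adjoint quotient, and $A$ the scheme of sections over $C'$ of the twist $\fc_{\omega'}$. The $p$-curvature $\Psi(\nabla)$ of a connection is horizontal, so $\chi(\Psi(\nabla))$ descends to $C'$. This defines $\cM_{dR}(C)\to A$ for every $p$. A Higgs bundle or connection is semistable if $\deg\ad(E_Q)\le0$ for every parabolic reduction $E_Q$ compatible with the Higgs field or connection. Picard stacks are algebraic, flat and locally of finite presentation over their base.

\section{Very good $G$-splittings}\label{sec:split}

In this section and the next we assume
\begin{equation}\label{eq:star}
p\text{ is good for }G,\text{ and }\pi_1(G)\text{ has no }p\text{-torsion}.\tag{$*$}
\end{equation}
We define the stacks of splittings in \S\ref{ss:def}, control connected components in \S\ref{ss:comp}, and obtain the torsor in \S\ref{ss:torsor}.

\subsection{Regular centralizers and splittings}\label{ss:def}

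\noindent\underline{\textit{Enlarging the center.}}
Write $Z_G=M\times(Z_G)_{red}$, where $M$ is a product of groups $\mu_{p^a}$ with $a\ge1$. Embed each factor in $\bG_m$, to get a torus $Z\supset M$. Put $G^+=(G\times Z)/M$ and $D=Z/M$. There is an exact sequence
\[1\to G\to G^+\xrightarrow{\ \nu\ }D\to1.\]
The group $G^+$ has smooth center and the same derived group as $G$, so $p$ is pretty good for $G^+$. If $Z_G$ is smooth, then $G^+=G$.

\medskip\noindent\underline{\textit{Centralizers.}}
We use the following facts, valid at pretty good primes \cite[\S2.3, Thm.~3.2.2, \S3.3]{Ri}. The Kostant slice $\cS$ is an affine subspace of the regular locus $\fg^+_{reg}$, passes through a regular nilpotent element, and maps isomorphically onto $\fc^+=\ft^+/W$. The map $G^+\times\cS\to\fg^+_{reg}$ is smooth and surjective. The universal centralizer is smooth and commutative over $\fg^+_{reg}$, and descends to a $\bG_m$-equivariant group scheme $J^+$ on $\fc^+$. On the regular elements of $\ft^+$ the action of $W$ is free and the centralizer is $T^+$.

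A $G^+$-stable hypersurface in $\fg^+$ is cut out by an invariant polynomial, and hence meets $\cS$. So the complement of $\fg^+_{reg}$ has codimension at least two. As in \cite[Lem.~2.1.1]{Ngo}, it follows that the inclusion of the centralizers extends to a family of homomorphisms $a_x:J^+_{\chi(x)}\to G^+$, for $x\in\fg^+$. Let $\tau$ be the tautological section of $\Lie J^+$. By density,
\begin{equation}\label{eq:a}
a_{\Ad(h)x}(j)=h\,a_x(j)\,h^{-1},\qquad \Ad(a_x(j))x=x,\qquad da_x(\tau)=x.
\end{equation}
Likewise $Z\subset J^+$, and $\nu\circ a$ comes from a homomorphism $\nu:J^+\to D$. Its kernel $J$ is the regular centralizer of $G$; it need not be smooth. Since $G\cdot(\cS\cap\fg)$ is dense in $\fg$, we have $\fc\cong\cS\cap\fg$. Thus $\fc$ is the fiber of $\fc^+\to\Lie D$ over $0$, and $d\nu(\tau)=0$ on $\fc$.

\medskip\noindent\underline{\textit{Splittings.}}
A point $b\in A(S)$ gives a group scheme $J_b^+$ on $C'_S$ and a section $\tau_b$ of $\Lie J_b^+\otimes\omega'$. Let $\cP^+(b)$ be the groupoid of $J_b^+$-torsors. The group $Fr^*J_b^+$ carries the Cartier connection. Following \cite{CZ}, let $\cH^+(b)$ be the groupoid of $Fr^*J^+_b$-torsors with a connection of $p$-curvature $Fr^*\tau_b$.

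Stacks of torsors under smooth affine groups on a family of curves are smooth, so their fiberwise neutral components form open substacks \cite[Prop.~2.2.1]{Ro}. Let $\cP^{+o}\subset\cP^+$ be the neutral component. Let $\cH^{+o}\subset\cH^+$ be the open substack where the underlying $Fr^*J_b^+$-torsor lies in the neutral component.

Because $d\nu(\tau_b)=0$, the $D$-connection induced by an object of $\cH^+$ descends to $C'$. So both $\cP^+$ and $\cH^+$ map to $\Bun_D(C')$.

\begin{defn}
We denote by $\cP,\ \cP^\flat,\ \cH,\ \cH^o$ the fibers of $\cP^+,\ \cP^{+o},\ \cH^+,\ \cH^{+o}$ over the trivial $D$-bundle. Objects of $\cH^o$ are called very good $G$-splittings.
\end{defn}

Thus $\cP$ is the stack of fppf $J$-torsors, and $\cP^\flat$ is open in it. If $Z_G$ is smooth, then $\cP^\flat=\cP^o$ and the definition of $\cH^o$ is that of \cite{FHZ}.

\subsection{Connected components}\label{ss:comp}

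\begin{lemma}\label{lem:retract}
There are a finite flat morphism $\Sigma\to\fc^+$ and homomorphisms
\[J^+\xrightarrow{\ i\ }R:=\Res_{\Sigma/\fc^+}\bG_m\xrightarrow{\ r\ }J^+,\]
all $\bG_m$-equivariant, such that $r\circ i$ is the $m$-th power map for some $m$ prime to $p$.
\end{lemma}
\begin{proof}
We may assume that $G=G^+$. We first find a finite $W$-stable set $O\subset X^*$ and a $W$-equivariant map $O\to X_*$, $\lambda\mapsto\mu_\lambda$, such that
\begin{equation}\label{eq:id}
\sum_{\lambda\in O}\lambda\otimes\mu_\lambda=m\cdot\mathrm{id}_{X_*},\qquad p\nmid m.
\end{equation}
Choose $\Delta_1\subset\Delta$ as follows. Take every component of type $A$, a subdiagram $A_{n-1}$ in every component $B_n,C_n,D_n,E_n$, and nothing in $F_4$ or $G_2$. The index of the corresponding subgroup $W_1\subset W$ is a product of bad primes; for $E_6,E_7,E_8$ it is $72$, $576$, $17280$.

Work over $\bZ_{(p)}$. Then $\Delta_1$ is part of a basis of $X^*$, and $\Delta_1^\vee$ is part of a basis of $X_*$. For a component $\alpha_1,\dots,\alpha_{n-1}$ of $\Delta_1$, choose a weight $\varepsilon_1$ that pairs to $1$ with $\alpha_1^\vee$ and to $0$ with the rest of $\Delta_1^\vee$, and put $\varepsilon_{j+1}=\varepsilon_j-\alpha_j$. Define coweights $\varepsilon_j^\vee$ in the dual way. The group $W_1$ permutes the pairs $(\varepsilon_j,\varepsilon_j^\vee)$. Let $\theta=\sum\varepsilon_j\otimes\varepsilon_j^\vee$, summed over all components. Then $\mathrm{id}-\theta$ kills $\Delta_1^\vee$ and its image is killed by $\Delta_1$. It is therefore a sum of tensors $\lambda\otimes\mu$ with both factors fixed by $W_1$. We have now written the identity as a sum over a finite $W_1$-set of pairs. Inducing this set to $W$, clearing denominators, and collecting terms with the same $\lambda$ gives \eqref{eq:id}.

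Put $\Sigma=(\ft\times O)/W$. The stabilizer of $\lambda\in O$ is the Weyl group of a Levi subgroup, for which $p$ is again pretty good. So $\Sigma$ is a union of affine spaces, and is finite flat over $\fc$. As $J$ and $R$ are smooth over $\fc$, it suffices to define $i$ and $r$ on points with values in a smooth $\fc$-scheme $S$. Put $\tilde S=S\times_\fc\ft$. Then $R(S)$ is the group of $W$-equivariant maps $\tilde S\to\bG_m^O$.

A section $j\in J(S)$ gives the $W$-equivariant map $t=a_y(j):\tilde S\to T$, where $y$ is the coordinate in $\ft$. Over the regular semisimple locus, $j\mapsto t$ is bijective. We check that the criterion of Donagi and Gaitsgory \cite{DG} holds here: an equivariant $t$ comes from $J(S)$ if $\alpha(t)=1$ on the divisor $d\alpha(y)=0$, for every root $\alpha$.

Indeed, $J$ is affine, and $\tilde S$ is smooth and faithfully flat over $S$. So it suffices to extend $j$ over the generic points of these divisors in $\tilde S$. Nonproportional roots have nonproportional differentials, since $p$ is pretty good. Hence $y+e_\alpha$ is regular near such a point, and its centralizer is $J_{\chi(y)}$. Let $u_\alpha$ parametrize the root subgroup, and put $c=-1/d\alpha(y)$. Then $y+e_\alpha=\Ad(u_\alpha(c))y$, so $j$ corresponds to
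\[u_\alpha(c)\,t\,u_\alpha(-c)=u_\alpha\Big(\frac{\alpha(t)-1}{d\alpha(y)}\Big)\,t,\]
which has no pole.

Now set $i(j)=(\lambda(t))_{\lambda\in O}$. Given $(f_\lambda)\in R(S)$, put $t=\prod\mu_\lambda(f_\lambda)$. On the divisor $d\alpha=0$ we have $f_\lambda=f_{s_\alpha\lambda}$, while $\langle\alpha,\mu_{s_\alpha\lambda}\rangle=-\langle\alpha,\mu_\lambda\rangle$. So $\alpha(t)=1$ there, and $t$ defines $r((f_\lambda))\in J(S)$. The lemma follows from \eqref{eq:id}.
\end{proof}

\begin{prop}\label{prop:inj}
Let $b$ be a geometric point of $A$ and $P$ a $J_b^+$-torsor. If $Fr^*P$ lies in the neutral component, then so does $P$.
\end{prop}
\begin{proof}
The torsor $i_*P$ is a line bundle on the projective curve $\Sigma_b$. Its pullback to $\Sigma_b\times_{C'}C$ has degree zero on every irreducible component, so the same is true of $i_*P$. Hence $i_*P$ lies in the neutral component \cite[\S9.2, Cor.~13]{BLR}, and so does $P^m=r_*i_*P$.

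Put $K=\Res_{C/C'}Fr^*J_b^+$, so that $Fr^*P$ corresponds to the $K$-torsor induced by $P$. The two pullbacks of a section of $K$ to $C\times_{C'}C$ agree on the diagonal, whose ideal $I$ satisfies $I^p=0$. On points of $J_b^+$, the kernel of reduction modulo a square-zero ideal is killed by $p$. So the $p^p$-th power map of $K$ factors through $J_b^+$. It follows that $P^{p^p}$ lies in the neutral component. Since $p\nmid m$, so does $P$.
\end{proof}

\subsection{The torsor of very good $G$-splittings}\label{ss:torsor}

\begin{prop}\label{prop:torsor}\leavevmode
\begin{enumerate}
\item $\cH^{+o}\to A$ is smooth and surjective, and is a torsor under $\cP^{+o}$.
\item $\cP^\flat$ is flat over $A$, and $\cH^o$ is an fppf torsor under it.
\item If $Z_G$ is smooth or $C$ has $p$-rank zero, then $\cP^\flat$ is the neutral component $\cP^o$ of $\cP$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $b\in A(S)$, and let $v$ be any section of $\Lie J_b^+\otimes\omega'$. In a local coordinate $z$, the connection $d+x\,dz$ on the trivial torsor has $p$-curvature $x^{[p]}+\partial_z^{p-1}x$. This is an additive map of vector bundles on $C'_S$ with surjective differential, so it is smooth and surjective. Connections of $p$-curvature $Fr^*v$ therefore exist \'etale locally. By Cartier descent they form a gerbe banded by $J_b^+$; compare \cite[Prop.~A.7]{CZ}.

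The stack of global objects of this gerbe is affine over the stack of $Fr^*J_b^+$-torsors. It is smooth over $S$, because the obstructions to infinitesimal lifting lie in $H^2$ of a quasi-coherent sheaf on a curve. Taking $v=\tau_b$, we see that $\cH^+$ is a smooth pseudo-torsor under $\cP^+$. By Proposition \ref{prop:inj}, $\cH^{+o}$ is a pseudo-torsor under $\cP^{+o}$.

For surjectivity, fix a geometric point $b$ and let $v$ vary in the vector space $H^0(\Lie J_b^+\otimes\omega')$. Consider those $v$ that are realized by a connection on a torsor in the neutral component. They form a subgroup, and this subgroup is open by the smoothness just proved. It is therefore the whole vector space, and contains $\tau_b$.

2. The stacks $\cH^{+o}$ and $\cP^{+o}$ map to the degree zero part $\Bun_D^0(C')$. The isogeny $Z\to D$ induces an fppf cover $\Bun_Z^0\to\Bun_D^0$. The action of $\Bun_Z^0$ through $Z\subset J^+$ gives isomorphisms
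\[\cH^o\times\Bun_Z^0\cong\cH^{+o}\times_{\Bun_D^0}\Bun_Z^0,\qquad
\cP^\flat\times\Bun_Z^0\cong\cP^{+o}\times_{\Bun_D^0}\Bun_Z^0.\]
The right-hand sides are fppf over $A$, hence so are $\cH^o$ and $\cP^\flat$. Simple transitivity follows from part 1.

3. There is nothing to prove if $Z_G$ is smooth. If $C$ has $p$-rank zero, then $\Bun_M(C')$ has a single geometric point. So the fppf map $\cP_b^\flat\times\Bun_Z^0\to\cP_b^{+o}$ is bijective, hence a homeomorphism. Thus the open subgroup $\cP_b^\flat\subset\cP_b$ is connected.
\end{proof}

\section{The semistable Non Abelian Hodge isomorphism}\label{sec:iso}

\begin{thm}\label{thm:pos}
Assume \eqref{eq:star}. There is an isomorphism $\cH^o\times^{\cP^\flat}\cM_{Dol}(C')\cong\cM_{dR}(C)$ over $A$. For every $d\in\pi_1(G)$ it restricts to an isomorphism
\[\cH^o\times^{\cP^\flat}\cM^{ss}_{Dol}(C',d)\xrightarrow{\ \sim\ }\cM^{ss}_{dR}(C,pd).\]
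\end{thm}
\begin{proof}
For $b\in A(S)$, consider triples $(E,\nabla,s)$, where $(E,\nabla)$ is a $G$-connection on $C_S$ and $s$ is a horizontal section of $\ad(E)\otimes Fr^*\omega'$ with $\chi(s)=Fr^*b$. The triples with $\Psi(\nabla)=s$ form $\cM_{dR}(C)(b)$. By Cartier descent, those with $\Psi(\nabla)=0$ form $\cM_{Dol}(C')(b)$.

View a $G$-connection as a $G^+$-connection $E^+$ with a horizontal trivialization of $\nu_*E^+$. The section $s$ defines a horizontal homomorphism $a_s:Fr^*J_b^+\to\Aut(E^+,s)$. As in \cite{CZ}, we can twist $(E^+,\nabla,s)$ by any $P\in\cH(b)$. The given trivializations of $\nu_*P$ and $\nu_*E^+$ make the result a triple for $G$.

Locally, if $P$ is $d+x\,dz$, the new connection is $\nabla+da_s(x)\,dz$. Since $a_s$ is horizontal and $J^+$ is commutative, Jacobson's formula shows that its $p$-curvature is
\[\Psi(\nabla)+da_s(Fr^*\tau_b)=\Psi(\nabla)+s.\]
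So twisting by $P$ maps Higgs bundles to connections, and twisting by $P^{-1}$ is an inverse. Twisting is associative, so we obtain a morphism from the twisted product to $\cM_{dR}(C)$. It is an isomorphism, since it becomes one on the fppf cover $\cH^o\to A$.

By Lemma \ref{lem:deg} below, this isomorphism matches the semistable loci and multiplies degrees by $p$. Multiplication by $p$ is injective on $\pi_1(G)$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:deg}
Let $P$ be a geometric point of $\cH^o$, and let $(E',\nabla)$ be the twist by $P$ of a Higgs bundle $(E,\phi)$. Then $\deg E'=p\deg E$. There is a bijection $E_Q\mapsto E'_Q$ between compatible parabolic reductions, and $\deg\ad(E'_Q)=p\deg\ad(E_Q)$.
\end{lemma}
\begin{proof}
Let $Q\subset G$ and $Q^+\subset G^+$ be the parabolic subgroups defined by a cocharacter $\lambda$. If $x\in\Lie Q$, then $\Ad(\lambda(t))x$ has a limit as $t\to0$. By \eqref{eq:a}, so does $\lambda(t)a_x(j)\lambda(t)^{-1}$. Hence $a_x$ takes values in $Q^+$.

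It follows that twisting by $P$ and by $P^{-1}$ can be applied to horizontal $Q$-reductions of a triple for which $s$ takes values in $\Lie Q$. On the de Rham side these are all the horizontal reductions. On the Dolbeault side they are the Frobenius pullbacks of the reductions compatible with $\phi$. This gives the bijection.

The underlying $G^+$- and $Q^+$-bundles depend only on the underlying $Fr^*J_b^+$-torsor of $P$, and their degrees are locally constant in that torsor. Since $P$ is very good, we may compute them with the trivial torsor, which gives $Fr^*E$ and $Fr^*E_Q$. Finally, $\pi_1(G)\to\pi_1(G^+)$ is injective.
\end{proof}

\section{Obstructions from the fundamental group and the center}\label{sec:good}

We treat torsion in $\pi_1(G)$ in \S\ref{ss:pi1}, the obstruction to (N) in \S\ref{ss:mono}, and the obstruction to (E) in \S\ref{ss:etale}. For a smooth affine group $H$, an \emph{$H$-object} will mean either an $H$-Higgs bundle on $C'$ or an $H$-connection on $C$.

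\subsection{Torsion in the fundamental group}\label{ss:pi1}

\begin{lemma}\label{lem:torus}
Let $x$ be a $G$-object with an embedding $T\hookrightarrow\Aut(x)$. Then $x$ is induced from a $T$-object, on which $T$ acts through an automorphism $\theta$ of $T$.
\end{lemma}
\begin{proof}
By rigidity of tori, the action on the underlying bundle is \'etale locally conjugate to a fixed homomorphism $\theta:T\to G$. This is an embedding, and we may assume that its image is $T$. The trivializations in which the action equals $\theta$ form a $T$-reduction. The component in $\fg/\ft$ of the Higgs field or connection is $T$-invariant, hence zero.
\end{proof}

\begin{prop}\label{prop:pi1}
If $\pi_1(G)$ has $p$-torsion, then {\rm(F)} fails.
\end{prop}
\begin{proof}
Take $d\ne0$ with $pd=0$. The trivial connection lies in $\cM^{ss}_{dR}(C,pd)$. Under (F), Lemma \ref{lem:torus} gives a semistable Higgs bundle of degree $d$ induced from $T$. Every parabolic subgroup containing $T$ gives a compatible reduction, so the degree $\tilde d\in X_*$ of the $T$-bundle is orthogonal to all roots. But $d$ is torsion, so $\tilde d$ lies in the rational span of the coroots. Hence $\tilde d=0$, a contradiction.
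\end{proof}

\subsection{Monodromy on irreducible components}\label{ss:mono}

Assume \eqref{eq:star} for the rest of \S\ref{sec:good}. Let $\cN_{Dol}$ and $\cN_{dR}$ be the fibers over $0\in A$ of the semistable stacks of degree $0$.

A regular nilpotent element lies in the Lie algebra of exactly one Borel subgroup, which contains its centralizer. So a family of Higgs bundles over $0\in A$ with everywhere regular Higgs field has a canonical $B$-reduction. Write $L_\lambda$ for the line bundle that this reduction attaches to $\lambda\in X^*$. Then $L_\alpha\cong\omega'^{-1}$ for $\alpha\in\Delta$. Every compatible parabolic reduction is induced from the $B$-reduction, so these Higgs bundles are semistable. Those of degree $0$ form an open substack $\cN^{reg}\subset\cN_{Dol}$. The slice $\cS\cap\fg$ and a square root of $\omega'$ define the Kostant section $A\to\cM_{Dol}(C',0)$, which passes through $\cN^{reg}$.

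\begin{prop}\label{prop:mono}
If $Z_G$ is not smooth and $C$ has positive $p$-rank, then {\rm(N)} fails for $d=0$.
\end{prop}
\begin{proof}
Choose an embedding $\iota:\mu_p\to M$, and put $\zeta=d\iota(1)\in\fg$. Let $V=H^0(C,\omega)$ and $V'=H^0(C',\omega')$, and map $V'$ to $A$ by $\eta'\mapsto\chi(\zeta\eta')$. We compare the actions of the Galois group of $k(V')$ on the sets of irreducible components of the two geometric generic fibers over $V'$. A connected group acts trivially on irreducible components, so under (N) these two Galois sets would be isomorphic.

Translating Higgs fields by $\zeta\eta'$ identifies the Dolbeault stack over $V'$ with $V'\times\cN_{Dol}$. On this side the action is trivial.

The map $V\to V'$ that sends $\eta$ to the $p$-curvature of $d+\eta$ is a finite flat homomorphism. Let $\Gamma$ be the group of $k$-points of its kernel. Writing $(\cO,d+\gamma)=Fr^*L^\gamma$ identifies $\Gamma$ with $\Jac(C')[p](k)\ne0$. The translation $\nabla\mapsto\nabla+\zeta\eta$ identifies the de Rham stack over $V$ with $V\times\cN_{dR}$. The extension $k(V)/k(V')$ is normal with group $\Gamma$. So the Galois group acts through its quotient $\Gamma$, by the maps $\nabla\mapsto\nabla+\zeta\gamma$.

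Use a point of $\cH^o$ to identify $\cN_{dR}$ with $\cN_{Dol}$. Then $\gamma$ acts by twisting, through $\iota$, with the $\mu_p$-torsor $L^\gamma$. Choose $\lambda\in X^*$ that is trivial on $(Z_G)_{red}$ and nontrivial on $\iota(\mu_p)$. A nonzero multiple of $\lambda$ lies in $\bZ\Phi$. Therefore $L_\lambda$ takes finitely many values on $\cN^{reg}$, and is constant on each irreducible component. Twisting by $\gamma\ne0$ multiplies $L_\lambda$ by a nontrivial power of $L^\gamma$. So $\gamma$ moves every component that meets $\cN^{reg}$, and the Galois action is nontrivial.
\end{proof}

\subsection{The \'etale topology}\label{ss:etale}

\begin{lemma}\label{lem:det}
Let $p\mid n$, and let $V_0$ be a connection of rank $n$ on $C$ with everywhere regular nilpotent $p$-curvature. There is a nonzero class $\delta\in H^1(C',\omega'^{-p})$ with the following property. Let $V$ be a deformation of $V_0$ over $k[\epsilon]$ whose $p$-curvature has characteristic polynomial $y^n+\epsilon a y^{n-p}$, with $a\in H^0(\omega'^p)$. Then the deformation class of $\det V$ is
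\[-a\cup\delta\in H^1(C',\cO)\subset H^1_{dR}(C).\]
\end{lemma}
\begin{proof}
Locally $V$ has a cyclic vector $v$ for $\Psi$, and so is free of rank one over $R=\cO[\epsilon][y]/(y^n+\epsilon ay^{n-p})$. This algebra is free of rank $p$ over the subalgebra generated by $y^p$. The relative trace is zero, and the relative norm is the $p$-th power. Since the trace vanishes, the local generator $v\wedge\Psi v\wedge\dots\wedge\Psi^{n-1}v$ of $\det V\otimes Fr^*\omega'^{\,n(n-1)/2}$ is horizontal. If $v$ is multiplied by $u=u_0+u_1y+\cdots$, this generator is multiplied by
\[\mathrm{Nm}(u)=u_0^n\big(1-\epsilon a\,(u_1/u_0)^p\big).\]
This proves the formula, with $\delta$ the Frobenius twist of the class of the cocycle $u_1/u_0$ in $H^1(C,\omega^{-p})$. That class is the class of $V_0/\Psi^2V_0$ as an extension of line bundles. A splitting would be horizontal, because $H^0(\omega^{1-p})=0$. It would then be preserved by $\Psi$, which contradicts regularity.
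\end{proof}

\begin{prop}\label{prop:etale}
If $Z_G$ is not smooth and $(p,g)\ne(2,2)$, then {\rm(E)} fails for $d=0$.
\end{prop}
\begin{proof}
Assume (E). By transporting the Kostant section, we find a point $x\in\cN_{dR}(k)$ at which every tangent vector to $A$ at $0$ lifts. By \eqref{eq:star}, there is an \'etale isogeny onto $G$ from a group with simply connected derived group. The connection $x$ has degree $0$, so it lifts to this group, together with its deformations. We may thus assume that the derived group of $G$ is simply connected.

Since $Z_G$ is not smooth, there is a nontrivial linear relation among the simple roots in $X^*/p$. Its coefficients lie in the kernel of the Cartan matrix modulo $p$. As $p$ is good, only factors $SL_{n_i}$ with $p\mid n_i$ contribute, each through a multiple of $\sum_j j\alpha_j$. Extend the standard representation of this factor to $\rho_i:G\to GL_{n_i}$, trivial on the other simple factors. Then $\sum_jj\alpha_j\equiv\det\rho_i$ modulo $pX^*$. Hence some product $\prod(\det\rho_i)^{c_i}$, with $p\nmid c_1$ say, is the $p$-th power of a character of $G$. For every first order deformation of $x$, the connections $V_i$ attached to the $\rho_i$ therefore satisfy
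\begin{equation}\label{eq:rel}
\sum_i c_i\,[\det V_i]=0\quad\text{in }H^1_{dR}(C),
\end{equation}
where the brackets denote deformation classes.

Companion matrices in $\mathfrak{sl}_{n_i}$ define tangent vectors to $A$. So for $2\le j\le n_i$ and $a\in H^0(\omega'^j)$, there is a deformation of $x$ for which the characteristic polynomial of $\Psi$ is $y^{n_i}+\epsilon ay^{n_i-j}$ on $V_i$, and $y^{n_l}$ on $V_l$ for $l\ne i$. Take $j=n_i$, and $a$ nonzero at a given point. The determinant of $\Psi$ on $V_i$ is then $\epsilon$ times a unit at that point, so $\Psi$ has corank one modulo $\epsilon$. Thus Lemma \ref{lem:det} applies to every $V_i$. Now take $i=1$ and $j=p$. By \eqref{eq:rel}, the class $\delta\neq0$ of $V_1$ is killed by $H^0(\omega'^p)$.

By Serre duality, $\delta$ is then also killed by $H^0(\omega')$. So in the nonsplit extension
\[0\to\omega'^{1-p}\to\mathcal E\to\omega'\to0\]
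of class $\delta$, all sections of $\omega'$ lift. The lifts cannot generate a line bundle, since this would split the extension. So $\mathcal E$ is generically generated by sections, and $\deg\mathcal E=(2-p)(2g-2)\ge0$. Hence $p=2$ and $\mathcal E\cong\cO^2$. Then $g=h^0(\mathcal E)=2$, contrary to the hypothesis.
\end{proof}

\begin{example}\label{ex:22}
Let $G=SL_2$ and $p=2$, and let $C$ be ordinary of genus $2$. Then (E) holds.

Choose a basis $\eta_1,\eta_2$ of $H^0(\omega)$ consisting of logarithmic forms, and let $X,Y\in H^0(\omega')$ be their Frobenius twists. Then $A$ is the space of quadratic forms in $X,Y$. Put $f_j=x_j\eta_1+y_j\eta_2$, $l_j=x_jX+y_jY$ and $m_j=x_j^2X+y_j^2Y$. The connection $d+\left(\begin{smallmatrix}f_0&f_1\\f_2&f_0\end{smallmatrix}\right)$ has $p$-curvature with off-diagonal entries $l_1,l_2$ and determinant
\[(l_0+m_0)^2+l_1l_2+m_1m_2.\]
Restrict to the open set $w:=x_1y_2+x_2y_1\ne0$. There the $p$-curvature is everywhere regular, and the map to $A$ is smooth. It is also surjective, because the coefficient of $XY$ is $w^2+w$ and the first term is an arbitrary square.

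Such a connection is a line bundle with connection on the Frobenius pullback of the spectral curve. Tensoring with $Fr^*\omega'^{-1/2}$ trivializes its norm and gives an object of $\cH$. This object is very good, since the spectral curves $y^2=b$ are irreducible. So $\cH^o$ has sections \'etale locally on $A$, and Theorem \ref{thm:pos} gives (E).
\end{example}

\section{Bad primes}\label{sec:bad}

In this section $p$ is bad for $G$. We set up equivariant deformations in \S\ref{ss:defo}, extract a number from them in \S\ref{ss:inv}, and compute this number on both sides in \S\ref{ss:end}.

\begin{thm}\label{thm:bad}
There is a semistable Higgs bundle $z$ of degree $0$, with zero Higgs field, that has the following property. Let $\cB$ be an algebraic stack of finite type over $k$ with finite stabilizers. Take any morphisms to $\cB$ from $\cM_{Dol}(C',0)$ and $\cM_{dR}(C)$, or from their semistable loci. Then no open neighborhood of $z$ in its fiber is isomorphic to an open substack of a fiber of the second morphism.
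\end{thm}

\subsection{Equivariant deformations}\label{ss:defo}

We treat both kinds of objects at once, and write $X$ for $C'$ or $C$. For Higgs bundles, ``horizontal'' means ``killed by the Higgs field''. For an $H$-object $x$ and a representation $V$ of $H$, let $\bH^i(V_x)$ be the hypercohomology of $V_x\to V_x\otimes\omega_X$. Its Euler characteristic is $(2-2g)\dim V$, and $\bH^2(V_x)$ is dual to $\bH^0(V^*_x)$. A $T$-object gives a rank one object $\cL_\alpha$ for each root $\alpha$.

Let $R$ be a finite-dimensional local $k$-algebra with a $T$-action such that $R^T=k$. A function $f$ has weight $\lambda$ if $f(ty)=\lambda(t)f(y)$. Given a point $z$ of a stack and a homomorphism $T\to\Aut(z)$, let $\Def_z(R)$ be the groupoid of extensions to $[\Spec R/T]$ of the corresponding map from $BT$.

\begin{lemma}\label{lem:def}\leavevmode
\begin{enumerate}
\item $\Def_z$ is unchanged if the stack is replaced by an open substack, by the semistable locus, or by the fiber through $z$ of a morphism to $\cB$.
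\item Let $z$ be an $H_1$-object induced from a $T$-object by a map $T\to H_1$. Suppose that $H_1\to H_2$ is an isomorphism on the $\lambda$-weight spaces of the Lie algebras, for every nonzero weight $\lambda$ of $R$. Then it induces an equivalence on $\Def_z(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Only the last case needs an argument. The torus acts trivially on the image $b$ of $z$, and we must show that $\Def_b(R)$ is trivial. Since $T$ is linearly reductive, any deformation lifts to a smooth chart of $\cB$. A map from $[\Spec R/T]$ to a scheme is constant, because $R^T=k$. For the same reason the constant deformation has no nontrivial automorphisms.

2. The algebra $R$ is built from $k$ by small extensions whose kernels are lines of nonzero weight $\lambda$. For such an extension, the automorphisms, lifts and obstructions are governed by the $\lambda$-weight spaces of $\bH^0$, $\bH^1$ and $\bH^2$ of the adjoint representation. These agree for $H_1$ and $H_2$.
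\end{proof}

\subsection{Recovering the kernel of Frobenius}\label{ss:inv}

Call a rank one object $\cL$ \emph{nonresonant} if $\bH^0(\cL^i)=0$ for $0<|i|\le p$. For these $i$, we then have $\bH^2(\cL^i)=0$ and $\dim\bH^1(\cL^i)=2g-2$. The $p$-th power map of $\bG_a$ induces a $p$-linear map
\[F:\bH^1(\cL)\to\bH^1(\cL^p),\]
given on \v Cech cocycles by $(y_{ij},\eta_i)\mapsto(y_{ij}^p,0)$. Put $\kappa(\cL)=\dim\ker F$.

Fix a subdiagram $\Delta'=\Delta_0\sqcup\{\beta\}$ of $\Delta$ as in the table of Appendix \ref{app}. Define $\mu:\bZ\Delta'\to\bZ$ by $\mu(\alpha)=1$ for $\alpha\in\Delta_0$ and $\mu(\beta)=-p$. Let $\Lambda$ be the set of nonnegative integral combinations of $\Delta'$ that have height at most $p+1$ and contain $\beta$ at most once.

The quotient of the unipotent radical of $B$ by the root subgroups outside $\Lambda$ has the form $U\ltimes N$. Here $U$ is generated by the root subgroups for $\Delta_0$. By Chevalley's commutator formula, $N=N_0\oplus\dots\oplus N_p$ is a vector group on which $U$ acts as it does in the adjoint representation. The summand $N_j$ is spanned by the root vectors of height $j+1$ in $\Lambda$ that contain $\beta$. We let $\bG_m$ act through $\mu$, so that $N_j$ has weight $j-p$. The following lemma, proved in Appendix \ref{app}, is where we use that $p$ is bad.

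\begin{lemma}\label{lem:roots}\leavevmode
\begin{enumerate}
\item The weights of $\bG_m$ on $\Lie U$ lie in $[1,p-1]$, and every $N_j$ is nonzero.
\item The roots of $N_p$ form a basis of $\ker\mu$.
\item There are $\ell\in N_p^*$, a nonzero $\ell_0\in N_0^*$, and a homomorphism $u:\bG_a\to U$ such that $u(t)\ell=\ell+t^p\ell_0$ in $N^*$.
\end{enumerate}
\end{lemma}

Say that a $T^{ad}$-object is \emph{of type $\cL$} if $\cL_\alpha\cong\cL^{\mu(\alpha)}$ for all $\alpha\in\Delta'$. We view it as a $G^{ad}$-object, with $T$ acting through $T\to T^{ad}$.

\begin{prop}\label{prop:inv}
Let $z$ and $z'$ be objects of either kind, of nonresonant types $\cL$ and $\cL'$. If $\Def_z\cong\Def_{z'}$, then $\kappa(\cL)=\kappa(\cL')$.
\end{prop}
\begin{proof}
\emph{Step 1: subgroups of $U$.}
Let $U'\subset U$ be a smooth $\bG_m$-stable subgroup. Let $c:U'\to V$ be an equivariant homomorphism to a vector group of weight $i$. A homomorphism $U'\to\bG_a$ with zero differential is the $p$-th power of another one, so it vanishes unless its weight is divisible by $p$. Applying this to linear forms on $V$ gives the following.
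\begin{itemize}
\item[(a)] If $0<i<p$, then $c$ is a smooth surjection onto a linear subspace of $V$.
\item[(b)] If $i=p$ and $V=\bG_a$, then $dc=0$ by Lemma \ref{lem:roots}(1). So $c=\xi^p$ for a homomorphism $\xi$ of weight $1$.
\end{itemize}
Let $\bY(U')$ be the moduli stack of lifts of $\cL$ to a $(\bG_m\ltimes U')$-object. By (a), the height filtration of $U$ induces on $U'$ a central series whose quotients are vector groups of weights $1,\dots,p-1$. By nonresonance, at each stage the lifts exist, have no automorphisms, and form a torsor under a sum of spaces $\bH^1(\cL^i)$. Thus $\bY(U')$ is an iterated affine bundle of dimension $(2g-2)\dim U'$.

\smallskip\emph{Step 2: equations for $\Def_z$.}
The spaces $\bH^1((N/N_p)_x)$, for $x\in\bY(U)$, form a vector bundle $\mathbb E$ on $\bY(U)$, because the corresponding $\bH^0$ and $\bH^2$ vanish. The object attached to $N_p$ is trivial and independent of $x$. So the connecting homomorphism is a fiberwise linear map
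\[f=(f_\gamma):\mathbb E\to\bH^2(N_p)=N_p,\]
with one component for each root $\gamma$ of $N_p$. Put $\mathbb V=\mathbb E\times\bH^1(N_p)$. Since $T$ is linearly reductive, $\mathbb V$ is $T$-equivariantly isomorphic to a representation, whose weights are roots in $\Lambda$. The function $f_\gamma$ has weight $\gamma$. It has no linear term, since the weights of $\mathbb E$ have height at most $p$.

Suppose that all weights of $R$ lie in $\Lambda$. Apply Lemma \ref{lem:def}(2) to
\[G^{ad}\leftarrow B^{ad}\to T^{ad}\ltimes U\ltimes N.\]
It shows that an isomorphism class in $\Def_z(R)$ consists of an equivariant map $x:\Spec R\to\bY(U)$ and an invariant class in $\bH^1(X_R,N_x)$. The cohomology of $N_x$ is computed by the cone of the connecting map, so
\[\bH^1(X_R,N_x)=\ker(f_x)\oplus\big(\bH^1(N_p)\otimes R\big),\]
equivariantly and functorially in $R$. On such algebras, the functor of isomorphism classes is therefore represented by the quotient $\mathcal R$ of $k[\mathbb V]$ by the $f_\gamma$ and by all weight spaces outside $\Lambda$.

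For $\ell\in N_p^*$, consider the closed subset
\[Y_\ell=\{x\in\bY(U):\ell\circ f_x=0\}.\]
We claim that $\dim Y_\ell$ is the same for $z$ and $z'$. An equivalence of the deformation functors gives a graded isomorphism $\mathcal R\cong\mathcal R'$. It lifts to a graded homomorphism $k[\mathbb V]\to k[\mathbb V']$, which is bijective on cotangent spaces at the origin and hence an isomorphism. The subring $k[\bY(U)]$ is the sum of the weight spaces not involving $\beta$, so it is preserved. The kernel of $k[\mathbb V]\to\mathcal R$ in weight $\gamma$ is spanned by $f_\gamma$, so $f_\gamma$ maps to $c_\gamma f'_\gamma$ for some $c_\gamma\in k^\times$. The roots $\gamma$ are linearly independent, so the scalars $c_\gamma$ can be removed by an element of $T$. This proves the claim.

\smallskip\emph{Step 3: the dimension of $Y_\ell$.}
Take $\ell$ as in Lemma \ref{lem:roots}(3). By duality, $x\in Y_\ell$ if and only if $\ell$ extends to a horizontal section $\tilde\ell$ of $N_x^*$. By nonresonance, $\tilde\ell$ is then unique.

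Put $V_i=N_{p-i}^*$, which has weight $i$. Let $U_i\subset U$ be the scheme-theoretic stabilizer of $\ell$ in $N^*/V_{>i}$, so that $U_0=U$. The map
\[c_i:U_{i-1}\to V_i,\qquad v\mapsto v\ell-\ell\bmod V_{>i},\]
is a homomorphism with kernel $U_i$. By (a) and induction, for $i<p$ the group $U_i$ is smooth and $U_{i-1}/U_i$ is a linear subspace $V_i'\subset V_i$. By (b), we have $c_p=\xi^p$ for some $\xi:U_{p-1}\to\bG_a$ of weight $1$. Lemma \ref{lem:roots}(3) says that $\xi\ne0$.

Let $x\in Y_\ell$ and $0<i<p$. Suppose that $x$ has been reduced to $\bG_m\ltimes U_{i-1}$ in such a way that $\tilde\ell\equiv\ell$ modulo $V_{\ge i}$. The image of $\tilde\ell-\ell$ in $V_i/V_i'$ is a well-defined horizontal section of a sum of copies of $\cL^i$, so it vanishes. Hence $\tilde\ell$ defines a horizontal section of the bundle with fiber $\ell+V_i'=U_{i-1}/U_i$, that is, a reduction to $\bG_m\ltimes U_i$.

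In this way $x$ determines a point $\tilde x\in\bY(U_{p-1})$. The remaining component of $\tilde\ell$ is a horizontal trivialization of $(c_p)_*\tilde x$, and such a trivialization exists if and only if $F(\xi_*\tilde x)=0$. Conversely, any $\tilde x$ with this property gives a pair $(x,\tilde\ell)$, from which $\tilde x$ is recovered. So there is a bijective morphism $\xi_*^{-1}(\ker F)\to Y_\ell$.

Finally, $\xi$ is a nonzero linear form on the weight $1$ quotient of $U_{p-1}$. By Step 1, the map $\xi_*:\bY(U_{p-1})\to\bH^1(\cL)$ is an iterated affine bundle. Therefore
\[\dim Y_\ell=(2g-2)(\dim U_{p-1}-1)+\kappa(\cL).\]
The first term does not depend on $z$, so Step 2 finishes the proof.
\end{proof}

\subsection{Comparison of the two sides}\label{ss:end}

\begin{lemma}\label{lem:kappa}\leavevmode
\begin{enumerate}
\item Every nonresonant connection $\cL$ satisfies $\kappa(\cL)\equiv g-1\pmod p$.
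\item There is a nonresonant Higgs line bundle $\cL=(L,0)$ of degree zero with $\kappa(\cL)\not\equiv g-1\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $\cL=(L,\nabla)$. The map $y\mapsto y^p$ identifies $L$ with the sheaf of horizontal sections of $\cL^p$, and likewise for $L^{-1}$. So $H^0(L^{\pm1})=0$, and $F$ factors as $\bH^1(\cL)\to H^1(L)\hookrightarrow\bH^1(\cL^p)$. Its kernel is $H^0(L\otimes\omega)$, of dimension $g-1+\deg L$. Since $L$ has a connection, $p$ divides $\deg L$.

2. Let $B^1=Fr_*\cO_C/\cO_{C'}$, a vector bundle of rank $p-1$. Let $L\in\Jac(C')$ satisfy $L^{p!}\not\cong\cO$. Then $\cL=(L,0)$ is nonresonant, and $\bH^1(\cL)=H^0(L\otimes\omega')\oplus H^1(L)$. The map $F$ kills the first summand. On the second it is the Frobenius $H^1(L)\to H^1(L^p)$, with kernel $H^0(B^1\otimes L)$. Hence
\[\kappa(\cL)=g-1+h^0(B^1\otimes L).\]
By Raynaud's theorem \cite[Thm.~4.1.1 and \S1.8]{Ra}, the locus $h^0(B^1\otimes L)>0$ in $\Jac(C')$ is the support of a divisor algebraically equivalent to $p-1$ times the theta divisor. Join a point outside this locus to a point on it by steps $L\mapsto L(x-y)$. Each step raises $h^0$ by at most $p-1$. So the set where $0<h^0<p$ is nonempty. It is open in the divisor, hence infinite since $g\ge2$. It therefore contains an $L$ with $L^{p!}\not\cong\cO$.
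\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Take $\cL$ as in Lemma \ref{lem:kappa}(2). Since $\Jac(C')(k)$ is divisible, there is a $T$-bundle of degree zero which, with the zero Higgs field, is of type $\cL$. Let $z$ be the induced $G$-Higgs bundle. Its adjoint bundle is a sum of line bundles of degree zero, so $z$ is semistable.

Suppose that an isomorphism as in the theorem sends $z$ to a connection $z'$. It gives an embedding $T\hookrightarrow\Aut(z')$, and $\Def_z\cong\Def_{z'}$ by Lemma \ref{lem:def}(1). By Lemma \ref{lem:torus}, $z'$ comes from a $T$-connection, on which $T$ acts through an automorphism $\theta$.

Evaluate the two functors on the dual numbers, with all possible weights. This shows that the same nonzero weights occur in $\bH^i(\fg_z)$ and in $\bH^i(\fg_{z'})$, for $i=0,1$. Every rank one object has $\bH^1\ne0$, so $\theta$ permutes the roots. The automorphism of $T^{ad}$ induced by $\theta$ therefore extends to $G^{ad}$. By Lemma \ref{lem:def}(2) we may pass to $G^{ad}$, and then assume that $\theta=1$.

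Write $\cL'_\alpha$ for the rank one connections attached to $z'$. For a root $\gamma$ of $N_p$, both $\cL'_\gamma$ and $\cL'_{-\gamma}$ have nonzero horizontal sections, since this is true for $z$. So $\cL'_\gamma$ is trivial. By Lemma \ref{lem:roots}(2), $z'$ is of type $\cL'$ for some connection $\cL'$. The roots of $N_0,\dots,N_{p-1}$ and their negatives show in the same way that $\cL'$ is nonresonant. Now Proposition \ref{prop:inv} gives $\kappa(\cL)=\kappa(\cL')$, contradicting Lemma \ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Each of (N) and (E) implies (F), and (F) implies that the fibers over $0\in A$ are isomorphic. So (F) implies \eqref{eq:star}, by Theorem \ref{thm:bad} and Proposition \ref{prop:pi1}. The further conditions in parts 2 and 3 are necessary by Propositions \ref{prop:mono} and \ref{prop:etale}. In all three parts, sufficiency follows from Theorem \ref{thm:pos} and Proposition \ref{prop:torsor}.
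\end{proof}

\appendix
\section{A computation with root systems}\label{app}

If $p$ is bad, then $\Delta$ contains one of the diagrams $\Delta'$ below. In rank two, $\beta$ is the long simple root and $\alpha$ the short one. Otherwise we use Bourbaki's numbering, and write for instance $233$ for $\alpha_2+2\alpha_3$. The last column lists all roots of $\Delta'$ of height $p$. Each is followed in parentheses by the simple roots that can be added to it.

\begin{center}\small
\begin{tabular}{c|c|c|c|l}
$p$&$\Delta'$&$\beta$&$\Delta_0$&roots of height $p$\\\hline
$2$&$B_2,\ G_2$&long&$A_1$&$\alpha+\beta\ (\alpha)$\\
$3$&$G_2$&long&$A_1$&$2\alpha+\beta\ (\alpha)$\\
$2$&$D_4$&$\alpha_2$&$3A_1$&$12\,(3,4)$, $23\,(1,4)$, $24\,(1,3)$\\
$3$&$F_4$&$\alpha_2$&$A_1+A_2$&$123\,(3,4)$, $233\,(1,4)$, $234\,(1,3)$\\
$3$&$E_6$&$\alpha_4$&$A_1+2A_2$&$134\,(2,5)$, $234\,(1,5)$, $245\,(3,6)$,\\
&&&&$345\,(1,2,6)$, $456\,(2,3)$\\
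$5$&$E_8$&$\alpha_5$&$A_3+A_4$&$12345\,(4,6)$, $13456\,(2,7)$, $23445\,(1,6)$,\\
&&&&$23456\,(1,4,7)$, $24567\,(3,8)$,\\
&&&&$34567\,(1,2,8)$, $45678\,(2,3)$
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
The table shows that every root of $\Delta'$ of height $p$ or $p+1$ contains $\beta$ exactly once, and that there are $|\Delta_0|$ roots of each of these two heights. The components of $\Delta_0$ are of type $A_n$ with $n<p$. Part 1 follows, using the vectors $w_j$ below for the nonvanishing of the $N_j$.

If two simple roots occur in the same parentheses, their difference lies in the lattice spanned by the roots of height $p+1$. These pairs connect all of $\Delta_0$. So this lattice is $\ker\mu$, which has rank $|\Delta_0|$. This proves part 2.

For part 3, use a Chevalley basis to define $U$ and $N$ over $\bZ_{(p)}$, and put $e=\sum_{\alpha\in\Delta_0}e_\alpha$. We have $e^p=0$ in the standard representation of each component of $\Delta_0$. So $u(t)=\exp(-te)$ is defined over $\bZ_{(p)}$, and the vectors $w_j=\ad(e)^je_\beta/j!\in N_j$ are integral. The vector $w_{p-1}$ is nonzero modulo $p$. Indeed, the coefficient in $\ad(e)^{p-1}e_\beta$ of the last root listed is $\pm2$ for $G_2$ with $p=3$, is $\pm4$ for $E_8$, and is $\pm1$ in the other cases.

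Consider the square matrix of $\ad(e):N_{p-1}\to N_p$. It agrees with that of the principal nilpotent $e+e_\beta$, so its determinant is a nonzero integer by $\mathfrak{sl}_2$-theory. This integer is not divisible by $p^2$. That is contained in Springer's calculations \cite[\S2]{Sp}, and can be checked directly as follows. In rank two the determinant is $\pm p$. In the other cases the nonzero entries are $\pm1$, except for the entry $\pm2$ for $123+3$ in $F_4$. By Hadamard's inequality, the square of the determinant is at most $8,20,48,288$ for $D_4,F_4,E_6,E_8$ respectively. In each case this is less than $p^4$.

So the cokernel of $\ad(e)$ has order at most $p$. Now $\ad(e)w_{p-1}=pw_p$. If $w_p$ were in the image, injectivity would force $p$ to divide $w_{p-1}$. Hence the cokernel is $\mathbb F_p$, generated by $w_p$. Let $\ell\in N_p^*$ be the resulting linear form over $k$, with $\ell(w_p)=1$. For $0<j<p$ we have $\ell\circ\ad(e)^j/j!=0$, while $\ell(\exp(te)e_\beta)=t^p$. So $u(t)\ell=\ell+t^p\ell_0$, where $\ell_0$ is dual to $e_\beta$.
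\end{proof}

\end{document}
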